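\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\arrow}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{upright}{\bigskipamount}{\bigskipamount}
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewenvironment{proof}{\noindent{\bf Proof:} }{\ \rule{4pt}{4pt}\par\bigskip}
\numberwithin{equation}{section}

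\begin{document}

\begin{center}
{\LARGE\bf Non-positive curvature and\\[2mm]
strictly pseudoconvex CR manifolds}\footnote{2020 {\it MSC}:
32V15, 32S50, 53C23, 57R17.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.75\linewidth}
\small
{\bf Abstract}\\
A strictly pseudoconvex CR manifold is a contact manifold with an
integrable complex structure on its contact distribution and a
positive Levi form. Let $M$ be a compact one, of dimension
$2n-1\geq 5$. We prove that any continuous map from $M$ to a closed
manifold of non-positive sectional curvature is zero on rational
cohomology in degrees greater than $n$. In particular, $M$ has no
Riemannian metric of non-positive curvature. The cohomology classes of
$M$ represented by bounded cocycles vanish in the same degrees, and
both bounds are sharp. As an application of the same construction, we
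prove the Singer conjecture for aspherical strictly pseudoconvex CR
manifolds.
\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

\subsection{Topology of CR manifolds: some history}

Strictly pseudoconvex CR manifolds are the abstract counterparts of
boundaries of strictly pseudoconvex domains. They include Sasakian
manifolds and links of isolated singularities. It is an old problem to
decide which closed manifolds carry such a structure. For links, the
problem is discussed in Koll\'ar's survey \cite{Ko}.

In dimension 3, neither zero nor negative curvature is an obstacle.
The 3-torus bounds a strictly pseudoconvex domain in $\C^2$, and
Schwartz found a closed hyperbolic 3-manifold with a spherical CR
structure \cite{Sc}.

In higher dimensions, the underlying contact structure exists whenever
homotopy theory allows it \cite{BEM}. Integrability is much more
restrictive. By the theorems of Boutet de Monvel and Harvey--Lawson, a
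compact strictly pseudoconvex CR manifold $M$ of dimension $2n-1\geq 5$
bounds a Stein space with isolated singularities. Bungart \cite{Bu}
deduced that a product of classes of degrees at most $n-2$ vanishes on
$M$ if its total degree exceeds $n$ (see also \cite{PP}). This excludes
the tori, but says nothing about a manifold with few cohomology
classes.

When the Stein space is smooth, Morse theory shows that $M$ is not
aspherical (cf.\ \cite{BCS}). With singularities this is no longer so.
Heisenberg nilmanifolds, negative circle bundles over ball quotients
and cross-sections of Hilbert modular cusps are aspherical links.
Moreover, every finitely presented group is the fundamental group of a
link \cite{KK}.

One is led to ask whether the most familiar aspherical manifolds,
those of non-positive curvature, can be strictly pseudoconvex in
dimension at least 5. For Sasakian manifolds, negative curvature was
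excluded by Boyer and Galicki \cite{BG}, and by Petit \cite{Pe}. These
arguments rely on the symmetry given by the Reeb field, which a
general CR manifold does not have. To our knowledge, the general
question has remained open. We answer it in the negative.

\subsection{Vanishing theorem}

Resolve the singularities of the Stein space bounded by $M$. We get a
compact complex manifold $Y$ with boundary $M$, containing an
exceptional divisor $E=\bigcup E_j$. The fundamental groups of $M$ and
$Y\setminus E$ coincide. Hence a small loop around $E_j$ defines a
conjugacy class $\gamma_j$ in $\pi_1(M)$, called {\bf a meridian}.
Rotation around $E_j$ is a local circle action, and it serves as a
substitute for the Reeb flow.

Suppose that $\pi_1(M)$ acts on a CAT(0) space, and let $\ell_j$ be the
translation length of $\gamma_j$. We show that the effective divisor
$\sum\ell_jE_j$ has non-negative self-intersection on a general surface
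section of $Y$. Since it is exceptional, it must be zero. Therefore a
homomorphism to the fundamental group of a closed non-positively
curved manifold kills all meridians, and any map from $M$ to such a
manifold extends to $Y$. The cohomology of $Y$ restricts to zero on $M$
above the middle dimension. This gives the following result.

\begin{theorem}\label{intro-main}
Let $M$ be a compact strictly pseudoconvex CR manifold of dimension
$2n-1\geq5$, and $N$ a closed Riemannian manifold of non-positive
sectional curvature. Then any continuous map $M\arrow N$ induces zero
on $H^k(N,\Q)$ for all $k>n$. In particular, $M$ is not homotopy
equivalent to a closed manifold of non-positive curvature.
\end{theorem}

The proof is given in Subsection \ref{sub-main}. No relation between
the metric and the CR structure is assumed. For links the vanishing
starts at $k=n$, and holds for $n=2$ as well.

The comparison of translation lengths of commuting elements is
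borrowed from the theory of graph manifolds, see \cite{Le}, \cite{KL},
\cite{BK}. Neumann \cite{Ne} observed that links of surface
singularities occupy a special place among graph manifolds. For linear
representations, the statement about meridians corresponds to
Kashiwara's theorem on quasi-unipotent monodromy \cite{Ka}.

\subsection{Bounded cohomology and $L^2$-cohomology}

The local circle actions commute where the components of $E$ meet. The
boundary of a neighbourhood of $E$ thus maps to $E$ with tori as fibers.
Combining this with the theorem of Gromov and Ivanov on amenable covers,
we obtain a second vanishing theorem (Subsection \ref{sub-bounded}).

\begin{theorem}\label{intro-bounded}
Let $M$ be as in Theorem \ref{intro-main}. Then any class in
$H^k(M,\R)$, $k>n$, represented by a bounded cocycle is zero. In
particular, the simplicial volume of $M$ is zero.
\end{theorem}

The Singer conjecture predicts that all $L^2$-Betti numbers of a closed
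aspherical manifold of odd dimension vanish (\cite[Ch.\ 11]{Lu}). It is
known in dimension 3, by \cite{LL} and geometrization. It is also known
when the fundamental group has an infinite amenable normal subgroup
\cite{CG}, and for manifolds with an amenable cover of multiplicity at
most the dimension \cite{Sa}. The last result applies to links. In
Section \ref{sec-appl} we treat all CR manifolds.

\begin{theorem}\label{intro-singer}
The Singer conjecture holds for every compact aspherical strictly
pseudoconvex CR manifold of dimension at least 5.
\end{theorem}

\subsection{Open questions}

We do not classify aspherical links or aspherical CR manifolds. Here
are two narrower questions which our arguments leave open.

\begin{question}
Does the fundamental group of a compact aspherical strictly
pseudoconvex CR manifold of dimension at least 5 always contain $\Z^2$?
\end{question}

\begin{question}
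Can a closed hyperbolic manifold of dimension at least 5 carry a
contact structure with a strong symplectic filling?
\end{question}

\section{CR manifolds and their fillings}

This Section fixes the notation and collects known facts on the
topology of fillings. A survey can be found in \cite{PP}. All CR
manifolds are smooth, connected and without boundary.

\subsection{Stein fillings}

\begin{definition}
A {\bf CR structure} on a manifold $M$ of dimension $2n-1$ is an
involutive subbundle $T^{1,0}\subset TM\otimes\C$ of rank $n-1$ which
meets its conjugate only in zero. It is {\bf strictly pseudoconvex} if
there is a real 1-form $\eta$ vanishing on $T^{1,0}$ such that the
Hermitian form $-\sqrt{-1}\,d\eta(v,\bar v)$ on $T^{1,0}$ is positive
definite.
\end{definition}

\begin{theorem}\label{filling}
(\cite{BdM}, \cite{HL}) Let $M$ be a compact strictly pseudoconvex CR
manifold of dimension $2n-1\geq5$. Then there is a compact space
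$X\supset M$ such that $X\setminus M$ is a normal Stein space of
dimension $n$ with finite singular set, and near $M$ the space $X$ is a
complex manifold with smooth strictly pseudoconvex boundary $M$.
\end{theorem}

We treat two situations at once, and attach a number $d$ to each.
\begin{description}
\item[(A)] $M$ and $X$ are as in Theorem \ref{filling}, $\Sigma$ is the
singular set of $X$, and $d:=n+1$.
\item[(B)] $M$ is the link of a normal isolated singularity $p$ of
dimension $n\geq2$. Here $X$ is a small closed neighbourhood of $p$,
homeomorphic to the cone over $M$, $\Sigma=\{p\}$, and $d:=n$.
\end{description}
{}From now on, $M$ is as in (A) or (B).

\begin{claim}\label{morse}
The inclusion $M\subset X\setminus\Sigma$ induces an isomorphism of
fundamental groups, and $H_i(X\setminus\Sigma,M)=0$ for $i\leq 2n-d$.
\end{claim}

\begin{proof}
In case (B) the inclusion is a homotopy equivalence. In case (A), take
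a strictly plurisubharmonic defining function $r$ of $M$ on a collar
$\{-3\delta\leq r\leq0\}$, and a smooth strictly plurisubharmonic
function $\psi$ on $X\setminus M$. For small $\epsilon$, the regularized
maximum of $r$ and $\epsilon\psi-2\delta$ glues these two functions over
$\{-3\delta\leq r\leq-\delta\}$. We obtain a strictly plurisubharmonic
function $\rho$ on $X$, negative in the interior and equal to $r$ near
$M$.

For each $p\in\Sigma$, choose a local embedding $z_p$ of $X$ in a unit
ball, with $z_p(p)=0$, and a cut-off function $\chi_p$ equal to 1 near
$p$. For small $\epsilon'>0$, the function
\[
u:=\rho+\epsilon'\sum_{p\in\Sigma}\chi_p\log|z_p|^2:\;
X\setminus\Sigma\arrow(-\infty,0]
\]
is proper and strictly plurisubharmonic. After a perturbation away from
$M$ it is a Morse function, and its critical points have index at most
$n$. The critical points of $-u$ have index at least $n$. Hence, up to
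homotopy, $X\setminus\Sigma$ is obtained from $M$ by attaching cells of
dimension at least $n$. Since $n\geq3$ and $2n-d=n-1$, both statements
follow.
\end{proof}

\subsection{Resolution and real blow-up}\label{sub-blowup}

By Hironaka's theorem, a finite sequence of blow-ups over $\Sigma$
gives a map $\sigma:\;Y\arrow X$, where $Y$ is a compact complex
manifold with boundary $M$, and $E:=\sigma^{-1}(\Sigma)=\bigcup E_j$ is
a divisor with simple normal crossings. By Claim \ref{morse},
\[ \pi_1(M)=\pi_1(Y\setminus E). \]

\begin{definition}
{\bf A meridian} of $E_j$ is an element of $\pi_1(M)$ freely homotopic in
$Y\setminus E$ to the oriented boundary of a small holomorphic disc
transversal to $E_j$ at a smooth point of $E$.
\end{definition}

The meridians of $E_j$ form one conjugacy class. Let $D\subset E$ be a
union of components of $E$. By general position,
$\pi_1(Y\setminus D)$ is the quotient of $\pi_1(M)$ by the subgroup
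generated by the meridians of the components not contained in $D$.

Denote by $\pi:\;Y_D\arrow Y$ {\bf the real oriented blow-up} along the
components of $D$. In a polydisc where $D=\{z_1\cdots z_a=0\}$, it is
obtained by replacing each of $z_1,\ldots,z_a$ by its polar coordinates
in $[0,1)\times S^1$. Put $T_D:=\pi^{-1}(D)$. The following properties
are read off from these charts.
\begin{description}
\item[(i)] $Y_D$ is a compact oriented manifold with corners. As a
topological manifold, it has boundary $M\sqcup T_D$. The inclusion
$Y\setminus D\subset Y_D$ is a homotopy equivalence, and the same holds
over any open subset of $Y$.
\item[(ii)] The fiber of $\pi$ over a point lying on exactly $a$
components of $D$ is a torus $(S^1)^a$. Its fundamental group is
generated by loops around these components.
\item[(iii)] For a polydisc $B$ as above, $\pi^{-1}(B\cap D)$ is
homotopy equivalent to $(S^1)^a$.
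\end{description}

\subsection{Semipurity}

We need one result of Hodge theory.

\begin{theorem}\label{purity}
(\cite{GM}; see also \cite[Ch.\ 6]{PS}) Let $U\subset Y$ be the
preimage of a small conical neighbourhood of $\Sigma$, so that $E$ is a
deformation retract of $U$. Then the restriction map
$H^k(U,\Q)\arrow H^k(U\setminus E,\Q)$ is zero for $k\geq n$.
\end{theorem}

It will be used through the following criterion. For classes pulled
back from $Y$, this is a known fact (cf.\ \cite{Oh}).

\begin{proposition}\label{criterion}
Let $\alpha\in H^k(Y_E,\R)$, $k\geq d$. Assume that the restriction of
$\alpha$ to $T_E$ belongs to $\pi^*H^k(E,\R)$. Then $\alpha=0$.
\end{proposition}

\begin{proof}
The map $\pi^*:\;H^k(E)\arrow H^k(T_E)$ is the composition
\[
H^k(E)=H^k(U)\arrow H^k(U\setminus E)=H^k(\pi^{-1}U)\arrow H^k(T_E).
\]
It vanishes by Theorem \ref{purity}. Hence $\alpha$ comes from
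$H^k(Y_E,T_E)$. By Poincar\'e--Lefschetz duality, this group is
isomorphic to $H_{2n-k}(Y_E,M)$, which is zero by Claim \ref{morse}.
\end{proof}

\section{Translation lengths of the meridians}

\subsection{Isometries of CAT(0) spaces}

Our reference for CAT(0) spaces is \cite{BH}. The main example is the
universal covering of a complete Riemannian manifold of non-positive
sectional curvature.

\begin{definition}
{\bf The translation length} of an isometry $g$ of a metric space $Z$ is
\[ |g|:=\lim_{k\to\infty}\frac1k\operatorname{dist}(x,g^kx). \]
It does not depend on $x\in Z$, and is invariant under conjugation.
\end{definition}

The next lemma is well known. For isometries with an axis, see
\cite[II.6.12]{BH}.

\begin{lemma}\label{character}
Let $g$ be an isometry of a complete CAT(0) space $Z$, and $C(g)$ the
group of isometries commuting with $g$. Then there is a homomorphism
$\phi:\;C(g)\arrow\R$ such that $\phi(g)=|g|$, and $\phi(h)\leq|h|$ for
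all $h\in C(g)$.
\end{lemma}

\begin{proof}
If $|g|=0$, take $\phi=0$. Otherwise, fix $x\in Z$. By the theorem of
Karlsson and Margulis \cite{KM}, there is a geodesic ray $c$ with
\begin{equation}\label{ray}
\operatorname{dist}\bigl(g^kx,\,c(k|g|)\bigr)=o(k),\qquad k\to\infty.
\end{equation}
For $h\in C(g)$, the distance between $hg^kx=g^khx$ and $g^kx$ does not
depend on $k$. Hence the function $\operatorname{dist}(c(s),hc(s))$ is
$o(s)$. Being convex, it is bounded. Thus $h$ fixes the endpoint of $c$
at infinity, and changes the Busemann function
$b(y)=\lim_{s\to\infty}(\operatorname{dist}(y,c(s))-s)$ by a constant.
Therefore $\phi(h):=b(x)-b(hx)$ is a homomorphism.

Since $b$ is 1-Lipschitz, we have
$k\phi(h)=\phi(h^k)\leq\operatorname{dist}(x,h^kx)$, which gives
$\phi(h)\leq|h|$. By \eqref{ray}, $b(g^kx)=-k|g|+o(k)$, which gives
$\phi(g)=|g|$.
\end{proof}

\subsection{Negative definite curves on a surface}

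\begin{proposition}\label{surface}
Let $S$ be a connected smooth complex surface, and $C=\bigcup C_j$ a
compact curve in $S$ with simple normal crossings and negative definite
intersection matrix. Let $\pi_1(S\setminus C)$ act by isometries on a
complete CAT(0) space. Then the meridians of all $C_j$ have zero
translation length.
\end{proposition}

\begin{proof}
Denote by $\ell_j\geq0$ the translation length of a meridian of $C_j$.
Fix $j$. Remove from $C_j$ a small disc around each point $x$ where it
meets another component. Let $P\subset S\setminus C$ be the normal
circle bundle over what remains, embedded as the boundary of a thin
tube. The class $\gamma$ of its fiber is a meridian of $C_j$. It is
central in $\pi_1(P)$, because the bundle is oriented.

Near a point $x\in C_j\cap C_k$, $k\neq j$, choose coordinates with
$C_j=\{w=0\}$ and $C_k=\{z=0\}$. The loop
$\gamma_x=\{|z|=\epsilon,\ w=\delta\}$ lies on the boundary of $P$ and
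is a meridian of $C_k$. The section $w=\delta$ extends over the removed
disc, and the normal bundle of $C_j$ has Euler number $C_j\cdot C_j$.
This gives Mumford's relation \cite{Mu}:
\begin{equation}\label{mumford}
(C_j\cdot C_j)\,[\gamma]+\sum_x[\gamma_x]=0
\quad\text{in }H_1(P,\Z).
\end{equation}

The group $\pi_1(P)$ acts by isometries commuting with $\gamma$. Lemma
\ref{character} gives a homomorphism $\phi:\;H_1(P,\Z)\arrow\R$ with
$\phi(\gamma)=\ell_j$, and $\phi(\gamma_x)\leq\ell_k$ for
$x\in C_j\cap C_k$. Applying $\phi$ to \eqref{mumford}, we find
\[ \sum_k(C_j\cdot C_k)\,\ell_k\geq0. \]
Multiply this by $\ell_j$ and sum over $j$. The divisor $\sum\ell_jC_j$
then has non-negative square. As the intersection matrix is negative
definite, all $\ell_j$ are zero.
\end{proof}

\subsection{Exceptional divisors in any dimension}

\begin{theorem}\label{meridians}
Let $M$ be as in (A) or (B). For any isometric action of $\pi_1(M)$ on a
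complete CAT(0) space, all meridians have zero translation length.
\end{theorem}

\begin{proof}
Fix a component $E_j$, and let $p=\sigma(E_j)$. Since $\sigma$ is a
composition of blow-ups, the preimage $U$ of a small neighbourhood $W$
of $p$ is a closed subspace of $W\times\C P^m$ for some $m$. The
components of $E$ over $p$, and all their intersections, become smooth
subvarieties of $\C P^m$. By Bertini's theorem, a general linear
subspace $\Lambda\subset\C P^m$ of codimension $n-2$ is transversal to
all of them. In particular, it misses the triple intersections.

Put $S:=U\cap(W\times\Lambda)$. After shrinking $W$, this is a smooth
surface, transversal to the components of $E$, and $C:=S\cap E$ is a
compact curve with simple normal crossings. The curve $S\cap E_j$ is
not empty, because $\dim E_j=n-1$. The proper map $\sigma:\;S\arrow W$
contracts $C$ to a point and is an embedding elsewhere. Hence the
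intersection matrix of $C$ is negative definite (\cite{Mu},
\cite{Gra}).

Replace $S$ by a connected component which meets $E_j$. Then
$\pi_1(S\setminus C)$ acts on the CAT(0) space through its map to
$\pi_1(Y\setminus E)=\pi_1(M)$. By transversality, this map sends a
meridian of a component of $S\cap E_j$ to a meridian of $E_j$. It
remains to apply Proposition \ref{surface}.
\end{proof}

\section{Vanishing theorems}

\subsection{Maps to non-positively curved spaces}\label{sub-main}

We can now prove Theorem \ref{intro-main}, in a more precise form.

\begin{theorem}\label{main}
Let $M$ be as in (A) or (B). Let $N$ be a closed Riemannian manifold of
non-positive sectional curvature, or a compact locally CAT(0)
polyhedron. Then any continuous map $f:\;M\arrow N$ extends to a
continuous map $Y\arrow N$. Moreover,
\[ f^*:\;H^k(N,\Q)\arrow H^k(M,\Q) \]
is zero for all $k\geq d$.
\end{theorem}

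\begin{proof}
We may assume $N$ connected. Its universal covering $\tilde N$ is a
complete CAT(0) space, hence contractible (\cite[II.4.1]{BH}). The
action of $\pi_1(N)$ on $\tilde N$ is free, proper and cocompact.
Therefore every non-trivial element translates along an axis, and has
positive translation length (\cite[II.6.8, II.6.10]{BH}).

Let $\pi_1(M)$ act on $\tilde N$ through $f_*$. By Theorem
\ref{meridians}, $f_*$ sends all meridians to the identity. Hence it
factors through $\pi_1(Y)$. Since $N$ is aspherical, there is a map
$F:\;Y\arrow N$ whose restriction to $M$ is homotopic to $f$. Changing
$F$ in a collar of $M$, we may assume that it extends $f$.

Let $\beta\in H^k(N,\R)$, $k\geq d$. The class
$\pi^*F^*\beta\in H^k(Y_E,\R)$ satisfies the assumption of Proposition
\ref{criterion}, so it vanishes. Its restriction to $M$ is $f^*\beta$.
The statement with rational coefficients follows.
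\end{proof}

\begin{corollary}\label{no-metric}
Let $M$ be a compact strictly pseudoconvex CR manifold of dimension at
least 5, or the link of a normal surface singularity. Then $M$ admits
no map of non-zero degree to a closed oriented manifold of non-positive
sectional curvature. In particular, $M$ itself has no metric of
non-positive sectional curvature.
\end{corollary}

\begin{proof}
The manifold $M$ is oriented, and $2n-1\geq d$ in both cases. Apply
Theorem \ref{main} with $k=2n-1$.
\end{proof}

\subsection{Bounded classes}\label{sub-bounded}

A real cohomology class is called {\bf bounded} if it is represented by
a singular cocycle which is bounded as a function on singular
simplices. We use two results on these classes.

\begin{theorem}\label{ivanov}
(\cite{Gro}, \cite{Iv}; see also \cite{LS})
\begin{description}
\item[(i)] A map of connected finite CW complexes which is an
isomorphism on $\pi_1$ induces an isomorphism of bounded cohomology.
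\item[(ii)] Let $T$ be a connected finite CW complex with an open cover
$\{U_i\}$. Assume that all non-empty finite intersections of the $U_i$
are path connected, and that the image of each $\pi_1(U_i)$ in
$\pi_1(T)$ is amenable. Then every bounded class on $T$ is pulled back
from the nerve of the cover, under the map given by a partition of
unity.
\end{description}
\end{theorem}

\begin{theorem}\label{bounded}
Let $M$ be as in (A) or (B). Then every bounded class in $H^k(M,\R)$,
$k\geq d$, is zero.
\end{theorem}

\begin{proof}
By Claim \ref{morse} and Theorem \ref{ivanov} (i), such a class is the
restriction of a bounded class $\alpha\in H^k(Y_E,\R)$.

Triangulate $E$ so finely that the open star of each vertex lies in a
polydisc of the kind used in Subsection \ref{sub-blowup}. Cover $T_E$
by the preimages of these stars. By property (iii) of the real blow-up,
the fundamental group of each preimage has abelian image in that of the
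corresponding component of $T_E$. A non-empty intersection of stars is
the open star of a simplex. Its preimage is connected, because $\pi$ is
a proper surjection with connected fibers. Being open in a manifold, it
is path connected.

The nerve of this cover is the triangulated space $E$. Taking the
barycentric coordinates as a partition of unity, we see that the map to
the nerve is $\pi$. By Theorem \ref{ivanov} (ii), applied to each
component of $T_E$, the restriction of $\alpha$ to $T_E$ lies in
$\pi^*H^k(E,\R)$. Proposition \ref{criterion} gives $\alpha=0$.
\end{proof}

The simplicial volume of a closed oriented manifold is positive if and
only if its top cohomology contains a non-zero bounded class
\cite{Gro}. Thus Theorem \ref{bounded} implies Theorem
\ref{intro-bounded}.

By Mineyev's theorem \cite{Mi}, all real cohomology classes of degree
at least 2 of a word hyperbolic group are bounded. This gives the
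following.

\begin{corollary}
Let $\Gamma$ be a word hyperbolic group. For any homomorphism
$\pi_1(M)\arrow\Gamma$, the induced map $H^k(\Gamma,\R)\arrow H^k(M,\R)$
is zero for $k\geq d$.
\end{corollary}

\subsection{Sharpness}

\begin{remark}
In case (A), neither theorem extends to $k=n$. Let $N$ be a closed
oriented hyperbolic manifold of dimension $n\geq3$, with even Euler
characteristic. Taking a connected sum with copies of
$S^1\times S^{n-1}$ or $S^2\times S^{n-2}$, we get a manifold $Q$ with
$\chi(Q)=0$ and a map $Q\arrow N$ of degree one. The unit tangent
bundle $M$ of $Q$ is strictly pseudoconvex, as the boundary of a thin
tube in a complexification of $Q$. The projection $M\arrow Q$ has a
section. Hence the volume class of $N$, which is bounded, has non-zero
pullback in $H^n(M,\R)$.
\end{remark}

\begin{remark}
In case (B), Theorem \ref{main} does not extend to $k=n-1$. Let $M$ be
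the link of the cone over an abelian variety $N$ of dimension $n-1$. By
the Gysin sequence, the primitive part of $H^{n-1}(N,\Q)$ injects in
$H^{n-1}(M,\Q)$. This $M$ is a Heisenberg nilmanifold. Its identity map
shows that in Theorem \ref{main} it is not enough to assume $N$
aspherical.
\end{remark}

\section{Applications to aspherical manifolds}\label{sec-appl}

Assume now that $M$ is aspherical, and write $\Gamma:=\pi_1(M)$. This
group is torsion-free, so each meridian is either trivial or of
infinite order. The non-trivial ones control the cohomology of $M$ with
local coefficients.

\begin{theorem}\label{acyclic}
Let $M$ be as in (A) or (B), and aspherical. Let $V$ be a
$\Z\Gamma$-module such that $\gamma-1:\;V\arrow V$ is bijective for
every non-trivial meridian $\gamma$. Then $H^k(M,V)=H_k(M,V)=0$ for all
$k$.
\end{theorem}

\begin{proof}
Let $D\subset E$ be the union of the components whose meridians are
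non-trivial. Then $\pi_1(Y_D)=\pi_1(Y\setminus D)=\Gamma$. Since $M$ is
aspherical, there is a map $Y_D\arrow M$ whose restriction to $M$ is
homotopic to the identity. Denote by $g:\;T_D\arrow M$ its restriction
to $T_D$. The boundary of $Y_D$ is $M\sqcup T_D$, so
$g_*[T_D]=[M]$ for a suitable orientation of $T_D$.

Let $F$ be a fiber of $\pi:\;T_D\arrow D$. It is a torus, and
$\pi_1(F)$ contains an element $\gamma$ which maps to a non-trivial
meridian. Being central in $\pi_1(F)$, the element $\gamma$ defines an
automorphism of the local system $g^*V|_F$, and this automorphism
induces the identity on cohomology. Hence $\gamma-1$ acts on
$H^*(F,g^*V)$ both as zero and as a bijection, and $H^*(F,g^*V)=0$. The
Leray spectral sequence of the proper map $\pi$ gives
$H^*(T_D,g^*V)=0$.

By the projection formula, the composition
\begin{multline*}
H^k(M,V)\stackrel{g^*}\arrow H^k(T_D,g^*V)
\xrightarrow{\ \cap[T_D]\ }H_{2n-1-k}(T_D,g^*V)\\
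\stackrel{g_*}\arrow H_{2n-1-k}(M,V)
\end{multline*}
is the cap product with $[M]$. It is an isomorphism by Poincar\'e
duality, and it factors through zero. Therefore its source and its
target both vanish.
\end{proof}

\begin{corollary}\label{singer}
Let $M$ be as in (A) or (B), and aspherical. Then all $L^2$-Betti
numbers of $M$ are zero.
\end{corollary}

\begin{proof}
Let ${\cal U}(\Gamma)$ be the algebra of operators affiliated to the von
Neumann algebra of $\Gamma$. The $k$-th $L^2$-Betti number of $M$ is the
dimension of $H_k(M,{\cal U}(\Gamma))$ over ${\cal U}(\Gamma)$, and an
element of the von Neumann algebra which is injective on
$\ell^2(\Gamma)$ is invertible in ${\cal U}(\Gamma)$
(\cite[Ch.\ 8]{Lu}). An element $\gamma$ of infinite order fixes no
non-zero vector of $\ell^2(\Gamma)$, so $\gamma-1$ is invertible. Apply
Theorem \ref{acyclic} to $V={\cal U}(\Gamma)$.
\end{proof}

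This proves Theorem \ref{intro-singer}. We also get a restriction on
the groups which can contain $\Gamma$.

\begin{corollary}
Let $M$ be as in (A) or (B), and aspherical. Then $\Gamma$ contains an
element of infinite order whose translation length is zero in every
isometric action of $\Gamma$ on a complete CAT(0) space. In particular,
$\Gamma$ does not embed in any group acting properly and cocompactly on
a proper CAT(0) space.
\end{corollary}

\begin{proof}
If all meridians were trivial, Theorem \ref{acyclic} would apply to
$V=\Z$ and give $H^0(M,\Z)=0$. Hence some meridian has infinite order,
and Theorem \ref{meridians} gives the first statement. In a proper
cocompact action, elements of infinite order have positive translation
length (\cite[II.6.8, II.6.10]{BH}). This gives the second.
\end{proof}

Finally, we return to contact geometry. A closed real hyperbolic
manifold has a stably parallelizable finite covering \cite{Su}. In odd
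dimension such a covering has an almost contact structure, hence a
contact structure \cite{BEM}. By Corollary \ref{no-metric}, the
3-dimensional example of \cite{Sc} has no analogue in higher dimensions:

\begin{corollary}
In each odd dimension at least 5 there are closed hyperbolic manifolds
which carry contact structures. No closed hyperbolic manifold of such
dimension carries a strictly pseudoconvex CR structure, spherical or
not.
\end{corollary}

\end{document}
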